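\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\pr}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\rn}[1]{\|#1\|_{\mathrm{ray}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{Anomalous dissipation, nonuniqueness and global weak solutions\\ for the collisionless gyrokinetic equation}
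\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct weak solutions of the two-dimensional quasineutral gyrokinetic equation that dissipate free energy without collisions, while conserving the electrostatic energy. These solutions are not determined by their initial data. We also prove global existence for all data bounded by a multiple of the Maxwellian, and an h-principle in the space of finite free energy. Finally, we show that $p=3$ is the exact threshold for conservation of the electrostatic energy in $L^p_tL^\infty_{x,v}$.
\end{abstract}

\section{Introduction}
This paper studies the two-dimensional electrostatic gyrokinetic equation without collisions or forcing. Fix $\ell>0$ and $\tau\geq0$, and let $\T^2=(\R/\ell\Z)^2$ and $\Omega=\T^2\times(0,\infty)$. The unknown is a real function $g(t,x,v)$, $(x,v)\in\Omega$, which satisfies
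\begin{equation}\label{eq:GK}
\pr_tg+\dv(g\,u[g])=0,\qquad u[g]=\nb^\perp\JJ_v\varphi_g,\qquad
\hat\varphi_g(k)=\beta(k)\int_0^\infty J_0(v|k|)\,\hat g(k,v)\,v\,dv .
\end{equation}
Here $\dv$ and $\nb^\perp=(-\pr_2,\pr_1)$ act in $x$, and $k$ ranges over the nonzero points of $\Lambda=(2\pi/\ell)\Z^2$. The \emph{gyroaverage} $\JJ_v$ is the mean over circles of radius $v$; its symbol is the Bessel function $J_0(v|k|)$. With $F(v)=e^{-v^2/2}$ denoting the Maxwellian,
\[
\beta(k)=\Big(1+\tau-\int_0^\infty J_0(v|k|)^2F(v)\,v\,dv\Big)^{-1}.
\]

Gyrokinetics is the standard description of low frequency turbulence in strongly magnetized plasmas, both in fusion devices and in astrophysics. A particle is replaced by a charged ring with center $x$ and radius $v$. The function $g$ is the rescaled fluctuation of the density of rings about equilibrium, and so has no sign. The last equation in \eqref{eq:GK} expresses quasineutrality. Up to a constant factor in $g$, \eqref{eq:GK} is the system (2.5), (2.10)--(2.12) of \cite{PCST}. After multiplication by a Maxwellian in the parallel velocity, its solutions also solve the three-dimensional equation in a uniform magnetic field.

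The equation has the following conservation laws, in which $dx$ has total mass one.
\begin{enumerate}[i]
\item Smooth solutions conserve the \emph{free energy} $W(g)=\frac12\int_\Omega g^2F^{-1}\,v\,dv\,dx$.
\item Smooth solutions conserve the \emph{electrostatic energy} $E(g)=\frac12\sum_{k\neq0}\beta(k)^{-1}|\hat\varphi_g(k)|^2$.
\item All weak solutions conserve $\int_{\T^2}g\,dx$ for almost every $v$.
\end{enumerate}
\noindent(For (i) and (ii), test the equation with $g/F$ and with $\JJ_v\varphi_g$. The sum $W+E$ is also called the free energy in the literature.)

Adding a function of $v$ to $g$ does not affect \eqref{eq:GK}, so we take the quantity in (iii) to be zero and say that $g$ has \emph{mean zero}. Let $\HH$ be the Hilbert space of mean zero functions with $\|g\|^2:=2W(g)<\infty$. The flux $g\,u[g]$ is integrable for $g\in\HH$; see \eqref{eq:L1}. A \emph{weak solution} is a function $g\in L^2_{t,\mathrm{loc}}\HH$ that satisfies \eqref{eq:GK} in the sense of distributions.

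The theory of gyrokinetic turbulence rests on the hypothesis that free energy continues to be dissipated as collisions disappear \cite{KH,S+}. In two dimensions a dual cascade is predicted, in which $W$ is carried to small scales in $x$ and $v$ and lost there, while $E$ is not \cite{PCST}. In Onsager's approach to turbulence, which Eyink \cite{Ey} extended to kinetic plasmas, such an anomaly should be visible in weak solutions of the collisionless equation itself. For the Euler equations, dissipative weak solutions are provided by convex integration \cite{DLS}. For \eqref{eq:GK}, the following questions have to our knowledge been open.
\begin{enumerate}[i]
\item Are there weak solutions along which $W$ decreases and $E$ is constant?
\item Do large initial data have global weak solutions, and are these unique?
\item What regularity forces a weak solution to conserve $E$?
\end{enumerate}

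We make some remarks on earlier work.
\begin{enumerate}
\item The quasineutral closure gives little control on the electric field. Ghendrih, Hauray and Nouri \cite{GHN} studied particular stationary solutions of a model with this closure. Hauray and Nouri \cite{HN} pointed out that well-posedness was unknown, and proved global existence after adding diffusion in $x$ and $v$. A smoother collisionless model, closed by Poisson's equation, is well posed \cite{GH}.
\item The map $g\mapsto u[g]$ has order zero, and its symbol $ik^\perp\beta(k)J_0(v|k|)J_0(v'|k|)$ is odd in $k$. In both respects it resembles the velocity law of the surface quasi-geostrophic (SQG) equation. The construction of Isett and Vicol \cite{IV} for active scalars excludes odd symbols. For SQG there is a real obstruction, since solutions bounded in $L^\infty_tL^2_x$ are closed under weak limits \cite{Res,IV}.
\item Nonuniqueness for SQG was first proved at negative regularity \cite{BSV}. Very recently, Dai \cite{Dai} constructed SQG solutions in $C_tL^p_x$ for all $p<3$, prescribing both quadratic invariants, and thereby showed that the $L^3$ conservation criterion of \cite{IV} is sharp. These are the closest analogues of Theorems~\ref{thm:diss} and~\ref{thm:sharp} below.
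\end{enumerate}

Our main results answer the first two questions, and answer the third in the scale $L^p_tL^\infty_{x,v}$.

\begin{thm}[Anomalous dissipation and nonuniqueness]\label{thm:diss}
\leavevmode
\begin{enumerate}[(a)]
\item Let $e:[0,\infty)\to\R$ be continuous with $\inf e>0$. Then there are $g_0\in\HH$ and infinitely many weak solutions $g\in C([0,\infty);\HH)$ with $g(0)=g_0$ and
\[
W(g(t))=e(t),\qquad E(g(t))=E(g_0)>0\qquad\text{for all }t\geq0 .
\]
\item For a dense set of $g_0\in\HH$, there are $T>0$ and infinitely many weak solutions $g\in C([0,T);\HH)$ with $g(0)=g_0$ along which $W$ is strictly decreasing and $E$ is constant.
\end{enumerate}
\end{thm}

\begin{thm}[Global existence]\label{thm:exist}
Let $g_0\in\HH$ with $g_0/F\in L^\infty(\Omega)$. Then there are infinitely many weak solutions $g\in C([0,\infty);\HH)$ with $g(0)=g_0$ and $\sup_tW(g(t))<\infty$.
\end{thm}

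\begin{thm}[h-principle]\label{thm:h}
Let $\bar g\in C_c^\infty(\R\times\Omega)$ have mean zero. Then there are weak solutions $g_j\in C(\R;\HH)$, uniformly bounded in $\HH$ and supported in one bounded time interval, such that $g_j(t)\rightharpoonup\bar g(t)$ in $\HH$ for every $t$.
\end{thm}

\begin{thm}[Threshold for the electrostatic energy]\label{thm:sharp}
\leavevmode
\begin{enumerate}[(a)]
\item If $g$ is a weak solution with $g/F\in L^3_tL^\infty_{x,v}$, then $E(g(t))$ equals a constant for almost every $t$.
\item For each $1\leq p<3$ there is a weak solution, compactly supported in $\R\times\Omega$, such that $g/F\in L^p_tC^0_{x,v}$ and $E(g(t))$ is continuous and not constant.
\end{enumerate}
\end{thm}

Taking $e$ constant in Theorem~\ref{thm:diss} shows that even the conservation of both energies does not restore uniqueness. We do not claim that our solutions are limits of collisional solutions, or that they have the regularity of order $1/6$ predicted in \cite{S+,PCST}. The solutions of Theorem~\ref{thm:exist} need not satisfy $W(g(t))\leq W(g_0)$.

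The main ingredients of the proof are the following.
\begin{enumerate}
\item For an odd symbol, the mean flux of two conjugate waves is a divergence whose coefficient comes from the gradient of the symbol. This was found for SQG in \cite{BSV}, and for general odd symbols, at the level of the scalar, by Isett and Ma \cite{IM}. We carry out the corresponding computation for \eqref{eq:GK}. Here the symbol oscillates, so its gradient does not decay. A wave with phase $\la(n\cdot x-v)$ has a mean flux of order one. The only trace of oddness is that this flux integrates to zero along each \emph{ray} $v\mapsto(y+vn,v)$.
\item We show that every error is, up to a divergence free field, a sum of six fluxes satisfying such a constraint.
\item Points on one ray are advected with different velocities, so we do not transport the phases. We make the resulting error small by concentration, as in \cite{MS,BV}. Smallness in $L^1$ is not enough, because the free energy spent in cancelling an error depends on its $L^2$ norm along rays. We introduce a norm that measures this cost, and prove that it is small for errors concentrated on thin tubes. The tubes move quickly and produce the required flux on average in time. Such averaging, with a temporal corrector, follows \cite{BV,CL,BCK}.
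\item For Theorem~\ref{thm:sharp} we concentrate in time instead, as in \cite{CL}, and give different directions disjoint time supports, as in \cite{GR}. The cubic balance between amplitude and concentration that results is the one that appears in \cite{Dai}.
\end{enumerate}
The use of subsolutions to produce initial data with many dissipative solutions is due to De Lellis and Sz\'ekelyhidi \cite{DLS}. Their use to prove global existence is due to Wiedemann \cite{Wie}. The proofs below do not invoke any theorem from these works.

\section{Gyrokinetic-Reynolds flows}
We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $\ell$ and $\tau$. We use the weighted norm $\|\cdot\|$ also for vector fields, and for functions that do not have mean zero. For $g,h\in\HH$, set
\[
\|g\|_-^2=\sum_{k\neq0}\frac1{|k|}\int_0^\infty|\hat g(k,v)|^2F^{-1}v\,dv,\qquad
E(g,h)=\frac12\int_\Omega h\,\JJ_v\varphi_g\,v\,dv\,dx .
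\]
The form $E(g,h)$ is symmetric, and $E(g,g)=E(g)$. On $\Lambda\setminus\{0\}$ the function $\beta$ is bounded above and below, and it tends to $\beta_\infty=(1+\tau)^{-1}$ at infinity. The bound $|J_0(z)|\leq z^{-1/2}$ and Cauchy--Schwarz give $|\hat\varphi_g(k)|^2\lesssim|k|^{-1}\int|\hat g(k,v)|^2F^{-1}v\,dv$. Hence
\begin{gather}
|E(g,h)|\lesssim\|g\|_-\|h\|_-\lesssim\|g\|\|h\|,\qquad \|u[g](\cdot,v)\|_{L^2(\T^2)}\lesssim v^{-1/2}\|g\|,\label{eq:basic}\\
\int_\Omega|h\,u[g]|\,v\,dv\,dx\lesssim\|g\|\|h\|.\label{eq:L1}
\end{gather}

\begin{defn}
Let $I\subset\R$ be an open interval. A smooth function on $I\times\Omega$ is \textbf{regular} if its restriction to $K\times\Omega$ has compact support for each compact $K\subset I$. A \textbf{gyrokinetic-Reynolds flow} on $I$, or simply a \textbf{flow}, is a pair $(g,R)$ consisting of a regular mean zero function and a regular vector field such that
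\[
\pr_tg+\dv(g\,u[g])=\dv R .
\]
We call $R$ the \textbf{error}.
\end{defn}
Every regular mean zero $g$ belongs to a flow, with $R=\nb\Delta^{-1}\pr_tg+g\,u[g]$. We may always add a regular divergence free field to $R$. For regular mean zero $g$ there is a continuous function $N_g(t)$ such that the inner product of $\HH$ satisfies
\begin{equation}\label{eq:pair}
|\langle g(t),h\rangle|\leq N_g(t)\|h\|_-\qquad\text{for all }h\in\HH .
\end{equation}

\subsection{The Ray Norm}
Let $d=(1,1)/\sqrt2$ and $\NN=\{\pm e_1,\pm e_2,\pm d\}$. For $n\in\NN$, the lines in direction $n$ on $\T^2$ are closed, with length $L_n\in\{\ell,\sqrt2\ell\}$. For $f$ defined on $\Omega$ and $\rho$ defined on $\T^2$, set
\begin{align*}
[f]_n&=\int_{\T^2}\Big(\int_0^\infty|f(y+vn,v)|^2F^{-1}v^2\,dv\Big)^{1/2}dy,\\
|\rho|_n&=\int_{\T^2}\Big(\frac1{L_n}\int_0^{L_n}|\rho(y+sn)|^2\,ds\Big)^{1/2}dy .
\end{align*}

\begin{defn}
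The \textbf{ray norm} of $f$ is
\[
\rn{f}=\max_{n\in\NN}\Big([f]_n+\int_0^\infty|f(\cdot,v)|_n\,v\,dv\Big).
\]
\end{defn}
These norms are monotone in $|f|$ and invariant under translations in $x$. A \emph{box of size $r$} is the product of a disc of radius $r$ in $\T^2$ and an interval of length $r$ in $v$.

\begin{lem}\label{lem:norm}
\leavevmode
\begin{enumerate}[(a)]
\item $\int_\Omega|f|\,v\,dv\,dx\leq\rn f\lesssim\|v^{1/2}f\|$.
\item If $|h|\leq bF$, then $\|v^{1/2}h\,u[g]\|\lesssim b\|g\|$. If $h\in C_c^\infty(\Omega)$, then $\|v^{1/2}g\,u[h]\|\leq C_h\|g\|$.
\item If $Q$ is a box of size $r$ inside a fixed compact subset of $\Omega$, then $\rn{\mathbf 1_Q}\leq Cr^{5/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from Cauchy--Schwarz. Part (b) follows from \eqref{eq:basic} and from the pointwise bound $|u[h]|\leq v^{-1/2}\sum_k|k|^{1/2}|\hat\varphi_h(k)|$.

For (c), the ray from $y$ meets $Q$ only if $y$ lies in a disc of radius $2r$, and then it does so for $v$ in an interval of length $r$. Thus $[\mathbf 1_Q]_n\leq Cr^2r^{1/2}$. The closed line through $y$ meets a given disc of radius $r$ only for $y$ in a set of measure $Cr$, and it meets it in a set of length at most $Cr$. After integration in $v$, the second part of the norm is at most $Cr\cdot r^{1/2}\cdot r$.
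\end{proof}

\section{Main Lemma}
\begin{lem}[Main Lemma]\label{lem:main}
There is a constant $C_0\geq1$, depending only on $\ell$ and $\tau$, with the following property. Let $(g,R)$ be a flow on $I$, and let $e:I\to\R$ be a continuous function such that
\begin{equation}\label{eq:sub}
W(g(t))+C_0\rn{R(t)}<e(t)\qquad\text{for all }t\in I .
\end{equation}
Let $K\subset U\subset I$ with $K$ compact and $U$ open, and let $\ep>0$. Then there is a flow $(g^*,R^*)$ that also satisfies \eqref{eq:sub}, agrees with $(g,R)$ at times outside a compact subset of $U$, and obeys
\begin{align}
\|g^*-g\|_-&\leq\ep&&\text{on }I,\label{eq:m1}\\
\|g^*-g\|^2&\leq2(e-W(g))+\ep&&\text{on }I,\label{eq:m2}\\
e-W(g^*)&\leq\ep&&\text{on }K.\label{eq:m3}
\end{align}
If $E(g)>0$ on $I$, one can also arrange that $E(g^*)=E(g)$ on $I$.
\end{lem}
A flow satisfying \eqref{eq:sub} will be called a \textbf{subsolution for $e$}. Note that \eqref{eq:sub} and \eqref{eq:m3} imply $\rn{R^*}\leq\ep$ on $K$.

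\section{Proof of Main Lemma}
Set $V=[\ell/8,\ell/4]$. Fix a smooth function $\chi\geq0$, supported in the interior of $V$, with $\int\chi(v)\,v\,dv=1$.

\subsection{Decomposing the Error}
For $n\in\NN$ define
\[
X_nf(y)=\int_0^\infty f(y+vn,v)\,v\,dv .
\]
A wave in direction $n$ will produce any flux $fn^\perp$ with $X_nf=0$. The next lemma shows that these fluxes suffice.

\begin{lem}\label{lem:dec}
There are linear operators $R\mapsto f_n$, $n\in\NN$, acting at each fixed time and taking regular fields to regular functions, such that
\[
\dv R=\dv\sum_{n\in\NN}f_nn^\perp,\qquad X_nf_n=0,\qquad[f_n]_n\lesssim\rn R .
\]
If $R$ is supported in $\{v\in V\}$, then so is $f_n$, and $\|f_n\|_{L^\infty}\lesssim\|R\|_{L^\infty}$.
\end{lem}
\begin{proof}
For a function $\rho$ on $\T^2$, let $\Pi_n\rho$ be its average along the closed lines in direction $n$, and put
\[
Y_n\rho(x,v)=\chi(v)\rho(x-vn),\qquad S_n\rho(y)=\int\rho(y+2vn)\chi(v)\,v\,dv .
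\]
Then $X_nY_n=\mathrm{Id}$ and $X_nY_{-n}=S_n$. The symbol of $S_nS_{-n}$ is $m(k)=|\int e^{2ivk\cdot n}\chi\,v\,dv|^2$. It is a rapidly decreasing function of $k\cdot n\in(2\pi/L_n)\Z$, and $m(k)<1$ when $k\cdot n\neq0$. Let $G_n$ have symbol $(1-m(k))^{-1}$ for $k\cdot n\neq0$ and $0$ otherwise. Then $G_n-\mathrm{Id}$ is a convolution along the closed lines with a smooth kernel, and
\[
(\mathrm{Id}-S_nS_{-n})G_n=\mathrm{Id}-\Pi_n .
\]

Given a scalar function $r(x,v)$, define
\[
\rho=G_nX_nr,\qquad h=\Pi_nX_nr,\qquad r^-=Y_n\rho-Y_{-n}S_{-n}\rho,\qquad r^+=r-r^--Y_nh .
\]
We have $X_{-n}r^-=0$ and $X_nr^-=X_nr-h$, so $X_nr^+=0$. Since $h$ is constant in direction $n$, we have $Y_nh=\chi h$. Therefore
\begin{equation}\label{eq:split}
r\,n^\perp=r^+n^\perp+(-r^-)(-n)^\perp+\chi h\,n^\perp .
\end{equation}
Minkowski's inequality gives $|X_nr|_{n'}\leq\rn r$ for every $n'\in\NN$. The operators $G_n$, $S_{\pm n}$ and $\Pi_n$ are convolutions with finite measures, so they are bounded for each norm $|\cdot|_{n'}$. Along a ray in direction $\pm n$, the function $Y_{\pm n}\sigma$ takes the values $\chi(v)\sigma(y)$ or $\chi(v)\sigma(y\pm2vn)$. Thus $[Y_{\pm n}\sigma]_{\pm n}\lesssim|\sigma|_n$ for all four choices of sign. It follows that
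\begin{equation}\label{eq:splitbd}
[r^+]_n+[r^-]_{-n}+\max_{n'\in\NN}|h|_{n'}\lesssim\rn r .
\end{equation}

Write $R=r_1e_1^\perp+r_2e_2^\perp$, and apply \eqref{eq:split} to each term. This defines $f_{\pm e_1}$ and $f_{\pm e_2}$, and leaves the remainder
\[
\chi h_1(x_2)e_1^\perp+\chi h_2(x_1)e_2^\perp .
\]
Here $\|h_1\|_{L^2}=|h_1|_{e_2}$ and $\|h_2\|_{L^2}=|h_2|_{e_1}$ are $\lesssim\rn R$. The remainder has the same divergence as $r_3d^\perp$, where
\[
r_3=\sqrt2\,\chi\Big(h_1+h_2-\int_{\T^2}(h_1+h_2)\,dx\Big),\qquad\rn{r_3}\lesssim\rn R .
\]
The frequencies of $r_3$ are nonzero and lie on the coordinate axes, so $\Pi_dX_dr_3=0$. Applying \eqref{eq:split} to $r_3d^\perp$ therefore defines $f_{\pm d}$ with no remainder. The bounds on $[f_n]_n$ follow from \eqref{eq:splitbd}, and the other assertions follow from the formulas.
\end{proof}

\subsection{Shape of the Waves}
An \textbf{amplitude pair} consists of real functions $\Phi\in C_c^\infty(I\times\T^2)$ and $B\in C_c^\infty(I\times\Omega)$ with
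\[
\int_0^\infty B(t,y,v)\,v^{1/2}\,dv=0 .
\]
Its complex amplitude is $A=v^{1/2}\chi\Phi+iB$, so that $\int A\,v^{1/2}dv=\Phi$. Fix $n\in\NN$. For a function $f$ of $(t,y)$ or $(t,y,v)$, we write $f_\pm$ for its value at $y=x\pm vn$. We also set
\[
c(v)=\frac{\beta_\infty}{4\pi v^{1/2}} .
\]
For $\la\geq1$ with $\la n\in\Lambda$, the wave is
\begin{equation}\label{eq:wave}
w=\re\dv\Big(\frac n{i\la}A_-e^{i\la(n\cdot x-v)}\Big)=\re\Big(A^\la_-e^{i\la(n\cdot x-v)}\Big),\qquad A^\la=A+\frac{n\cdot\nb A}{i\la}.
\end{equation}
It is regular and has mean zero. Before the real part is taken, its Fourier coefficient at $k=\la n+\kappa$ is
\begin{equation}\label{eq:coef}
\widehat{A^\la}(t,\kappa,v)\,e^{-iv(\la+\kappa\cdot n)} .
\end{equation}
This coefficient and its time derivative are $O((1+|\kappa|)^{-3})$, uniformly in $\la$, $t$ and $v$. Dominated convergence gives the first of the following limits, and integration by parts in $x$ gives the second. Both are uniform in $t$ as $\la\to\infty$:
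\begin{equation}\label{eq:wavenorm}
\|w\|_-+\|\pr_tw\|_-\to0,\qquad\|w\|^2\to\tfrac12\|A\|^2 .
\end{equation}

\subsection{The Velocity of a Wave}
\begin{lem}\label{lem:vel}
As $\la\to\infty$, uniformly in $(t,x)$ and locally uniformly in $v>0$,
\[
u[w]=2c\,n^\perp\big(-\Phi_-\sin\la(n\cdot x-v)+\Phi_+\cos\la(n\cdot x+v)\big)+o(1).
\]
\end{lem}
\begin{proof}
The operator $u$ commutes with taking real parts, so we work with the complex wave \eqref{eq:coef}. Fix $\kappa$ and let $k=\la n+\kappa$. Then $|k|=\la+\kappa\cdot n+O(\la^{-1})$. Insert the standard expansion
\[
J_0(z)=(2\pi z)^{-1/2}\big(e^{i(z-\pi/4)}+e^{-i(z-\pi/4)}\big)+O(z^{-3/2})
\]
into \eqref{eq:GK}. Since $A$ has compact support in $v>0$, the potential satisfies
\[
\la^{1/2}\hat\varphi(k)=\frac{\beta_\infty}{\sqrt{2\pi}}\int\big(e^{-i\pi/4}+e^{i\pi/4}e^{-2iv(\la+\kappa\cdot n)}\big)\hat A(t,\kappa,v)\,v^{1/2}dv+o(1).
\]
The oscillatory term is $O(\la^{-1})$, by integration by parts in $v$. So $\la^{1/2}\hat\varphi(k)$ tends to $\beta_\infty(2\pi)^{-1/2}e^{-i\pi/4}\hat\Phi(t,\kappa)$. Using the expansion once more, we obtain
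\[
\hat u(k,v)=ik^\perp J_0(v|k|)\hat\varphi(k)=2c(v)\,n^\perp\big(e^{iv(\la+\kappa\cdot n)}+ie^{-iv(\la+\kappa\cdot n)}\big)\hat\Phi(t,\kappa)+o(1).
\]
For all $\kappa$ and $\la$, the inequality $|J_0(z)|\leq z^{-1/2}$ gives $|\hat u(k,v)|\leq Cv^{-1/2}(1+|\kappa|)^{-3}$. We may therefore sum over $\kappa$ by dominated convergence. The sum is
\[
2c\,n^\perp\big(\Phi_+e^{i\la(n\cdot x+v)}+i\Phi_-e^{i\la(n\cdot x-v)}\big)+o(1),
\]
and its real part is the stated expression.
\end{proof}

\subsection{The Error Terms}
In pointwise bounds for errors, $o(1)$ and $O(\om^{-1})$ denote functions that satisfy these bounds uniformly and are supported in a fixed compact subset of $I\times\Omega$. They then satisfy the same bounds in the ray norm, uniformly in time.

\begin{lem}\label{lem:wave}
Let $(g,R)$ be a flow, and let $w$ be given by \eqref{eq:wave}. There is a flow $(g+w,R_\la)$, equal to $(g,R)$ outside the time support of $A$, such that as $\la\to\infty$
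\[
|R_\la-R-c\,\Phi_-B_-n^\perp|\leq|A_-|\big(|u[g]|+2c\,|\Phi_+|\big)+o(1).
\]
\end{lem}
\begin{proof}
Write $\xi=\la(n\cdot x-v)$. One error for $g+w$ is
\[
R+\re\Big(\frac n{i\la}\pr_tA_-e^{i\xi}\Big)+w\,u[g]+(g+w)u[w].
\]
The second term is $o(1)$. We have $w=v^{1/2}\chi\Phi_-\cos\xi-B_-\sin\xi+o(1)$, and in particular $|w|\leq|A_-|+o(1)$. By Lemma~\ref{lem:vel},
\[
(g+w)u[w]=c\,\Phi_-B_-n^\perp+2c\,w\,\Phi_+\cos\la(n\cdot x+v)\,n^\perp+\sum_{j=1}^2\re\big(b_je^{ij\la n\cdot x}\big)n^\perp+o(1).
\]
Here each $b_j$ is a finite sum of fixed functions in $C_c^\infty(I\times\Omega)$ multiplied by powers of $e^{\pm i\la v}$. Thus $\nb b_j$ is bounded independently of $\la$, and
\[
b_je^{ij\la n\cdot x}n^\perp=\nb^\perp\Big(\frac{b_je^{ij\la n\cdot x}}{ij\la}\Big)+o(1).
\]
We define $R_\la$ by removing the real parts of these two divergence free fields. All the new terms vanish outside the time support of $A$.
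\end{proof}

We call the two terms in this bound the \textbf{transport error} and the \textbf{interference error}. Neither becomes small as $\la\to\infty$.

\subsection{Averaging in Time}
The next lemma allows us to replace a flux by its average over a fast time variable $s\in\R/\Z$. For a function $Z$ of $(t,s,x,v)$, write $Z^\om$ for its value at $s=\om t$, and let $\bar Z=\int_0^1Z\,ds$.

\begin{lem}\label{lem:avg}
Let $(g,R)$ be a flow, and let $Z\in C_c^\infty(I\times(\R/\Z)\times\Omega;\R^2)$. For $\om\geq1$ there is a flow of the form
\[
\big(g+\theta,\ R+\bar Z-Z^\om+O(\om^{-1})\big),
\]
equal to $(g,R)$ outside the time support of $Z$, with
\[
\theta=O(\om^{-1}),\qquad\pr_t\theta=-\dv(Z^\om-\bar Z)+O(\om^{-1}),\qquad\sup|u[\theta]|\leq C\om^{-1}.
\]
\end{lem}
\begin{proof}
The field $H=\int_0^s(Z-\bar Z)\,ds'$ is smooth and periodic in $s$. Let $\theta=-\om^{-1}\dv H^\om$. All $x$-derivatives of $\theta$ are $O(\om^{-1})$, which gives the bound on $u[\theta]$. The last term of the new error is $-\om^{-1}(\pr_tH)^\om+\theta\,u[g]+(g+\theta)u[\theta]$.
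\end{proof}

\subsection{Concentration on Moving Tubes}
\begin{prop}\label{prop:step}
Let $(g,R)$ be a flow, let $n\in\NN$, let $(\Phi,B)$ be an amplitude pair, and let $\eta>0$. There is a flow $(g^*,R^*)$, equal to $(g,R)$ outside the time support of $A$, such that at all times
\begin{align}
\rn{R^*-R-c\,\Phi_-B_-n^\perp}&\leq\eta,\label{eq:s1}\\
\|g^*-g\|_-&\leq\eta,\label{eq:s2}\\
\big|W(g^*)-W(g)-\tfrac14\|A\|^2\big|&\leq\eta,\label{eq:s3}\\
\big|\tfrac d{dt}\big(E(g^*)-E(g)\big)\big|&\leq\eta.\label{eq:s4}
\end{align}
\end{prop}
\begin{proof}
There are four large parameters, chosen in the order $\sigma$, $M$, $\om$, $\la$. The first two are integers.

Fix $\vartheta\in C_c^\infty(-1,1)$ with $\sum_{j\in\Z}\vartheta^2(z-j)=1$. For $M\geq2$, let $\vartheta_M$ be the $1$-periodic function equal to $M^{1/2}\vartheta(Mz)$ for $|z|\leq1/2$. Then $\int_0^1\vartheta_M^2=1$ and $\sum_{j=0}^{M-1}\vartheta_M^2(z-j/M)=M$. Define
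\[
\psi(s,y)=\vartheta_M(\sigma y_1/\ell-s)\,\vartheta_M(\sigma y_2/\ell-Ms).
\]
The second factor has period $1/M$ in $s$. Splitting $[0,1]$ into $M$ equal intervals therefore gives
\begin{equation}\label{eq:timeavg}
\int_0^1\psi^2(s,y)\,ds=M\int_0^{1/M}\vartheta_M^2(\sigma y_2/\ell-Ms)\,ds=1 .
\end{equation}
For each $s$, the function $\psi^2$ has mean one on every coordinate square of side $\ell/\sigma$. Hence, uniformly in $s$ and $M$,
\begin{equation}\label{eq:spaceavg}
\Big|\int_{\T^2}(\psi^2-1)G\,dy\Big|\lesssim\sigma^{-1}\|\nb G\|_{L^\infty}.
\end{equation}
Also $|\psi|\leq M$, and $\psi(s,\cdot)$ is supported within distance $C/M$ of a translate of $(\ell/\sigma)\Z^2$.

Apply Lemma~\ref{lem:avg} with $Z=c\,(\Phi B\psi^2)_-n^\perp$. By \eqref{eq:timeavg}, $\bar Z=c\,\Phi_-B_-n^\perp$. Then apply Lemma~\ref{lem:wave} to the resulting flow, with the amplitude pair $(\Phi\psi^\om,B\psi^\om)$. The mean flux of this wave is exactly $Z^\om$. We obtain a flow with $g^*=g+\theta+w$. For $\om$ so large that $|u[\theta]|\leq1$, it satisfies
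\begin{equation}\label{eq:tube}
|R^*-R-\bar Z|\leq C\,\mathbf 1_{\{v\in V_A\}}\big(|\psi^\om_-|+|\psi^\om_-\psi^\om_+|\big)+O(\om^{-1})+o(1).
\end{equation}
Here $V_A\subset(0,\infty)$ is a compact interval containing the $v$-support of $A$, and $C$ is independent of the four parameters.

\emph{The transport and interference errors.} In this paragraph constants may depend on $\sigma$, but not on $t$, $M$, $\om$ or $\la$. At each time, the support of $\psi_-^\om$ over $V_A$ lies within $C/M$ of $\sigma^2$ ray segments. It is covered by $CM$ boxes of size $C/M$. If $\psi^\om_-\psi^\om_+\neq0$, then in addition $2vn$ lies within $C/M$ of $(\ell/\sigma)\Z^2$. This confines $v\in V_A$ to at most $C$ intervals of length $C/M$, so the support of the product is covered by $C$ boxes of size $C/M$. By Lemma~\ref{lem:norm}(c), the first term on the right of \eqref{eq:tube} has ray norm at most
\[
C\big(M\cdot M\cdot M^{-5/2}+M^2\cdot M^{-5/2}\big)\leq CM^{-1/2}.
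\]

\emph{The two energies.} By \eqref{eq:pair}, \eqref{eq:wavenorm} and Lemma~\ref{lem:avg}, we have $\|g^*-g\|_-=O(\om^{-1})+o(1)$ and
\[
W(g^*)-W(g)=\tfrac14\|A\psi^\om\|^2+O(\om^{-1})+o(1).
\]
By \eqref{eq:spaceavg}, $\big|\|A\psi^\om\|^2-\|A\|^2\big|\leq C/\sigma$, with $C$ depending only on $A$. By \eqref{eq:basic} and \eqref{eq:wavenorm}, the wave $w$ changes $\frac d{dt}E$ by $o(1)$. The change due to $\theta$ is
\[
2E(g,\pr_t\theta)+2E(\pr_tg+\pr_t\theta,\theta)=\int_\Omega(Z^\om-\bar Z)\cdot\nb\JJ_v\varphi_g\,v\,dv\,dx+O(\om^{-1}).
\]
After the substitution $x=y+vn$, this integral is of the form \eqref{eq:spaceavg} with
\[
G(t,y)=\Phi(t,y)\int c(v)B(t,y,v)\,n^\perp\cdot\nb\JJ_v\varphi_g(t,y+vn)\,v\,dv .
\]
This function does not depend on the parameters, so the integral is bounded by $C/\sigma$.

Choosing $\sigma$, $M$, $\om$ and $\la$ large, in this order, gives \eqref{eq:s1}--\eqref{eq:s4}.
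\end{proof}

\subsection{Verifying the Conclusions of the Main Lemma}
Choose $\zeta,\tilde\zeta\in C_c^\infty(U;[0,1])$ with $\zeta=1$ on $K$ and $\tilde\zeta=1$ on $\supp\zeta$. All changes will take place at times in $S=\supp\tilde\zeta$. Fix $0<\delta<\ep/4$ such that
\[
W(g)+C_0\rn R\leq e-3\delta\qquad\text{on }S .
\]
We apply Proposition~\ref{prop:step} seven times, with one small tolerance $\eta$. Below, the constants in $O(\eta)$ may depend on the data of the Main Lemma and on $S$, but not on $\eta$.

\subsubsection{Cancelling the error}
Let $f_n$ be given by Lemma~\ref{lem:dec}. We first replace $R$ by $(1-\zeta)R+\zeta\sum_nf_nn^\perp$, which has the same divergence. For each $n$, put $\tilde f(t,y,v)=\zeta(t)f_n(t,y+vn,v)$ and
\[
m=\Big(\eta^2+\int_0^\infty\tilde f^{\,2}F^{-1}v^2\,dv\Big)^{1/4},\qquad\Phi=\tilde\zeta m,\qquad B=-\frac{\tilde f}{c\,m}.
\]
This is an amplitude pair, because $X_nf_n=0$ and $1/c$ is a multiple of $v^{1/2}$. It satisfies $c\,\Phi_-B_-=-\zeta f_n$ and
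\[
\|A\|^2\lesssim\int_{\T^2}m^2\,dy\leq\eta+\zeta[f_n]_n\lesssim\eta+\zeta\rn R .
\]
We define $C_0\geq1$ so that the sum of the six quantities $\frac14\|A\|^2$ is at most $C_0(\eta+\zeta\rn R)$. This constant depends only on $\ell$ and $\tau$.

Applying Proposition~\ref{prop:step} for the six directions in succession gives a flow $(g_1,R_1)$ with
\[
\rn{R_1}\leq(1-\zeta)\rn R+6\eta,\qquad W(g_1)\leq W(g)+C_0\zeta\rn R+O(\eta).
\]
For small $\eta$, the continuous function $\gamma=e-W(g_1)-C_0\rn{R_1}$ is therefore at least $2\delta$ on $S$.

\subsubsection{Adjusting the free energy}
Multiplying a smooth approximation of $(\gamma-3\delta/2)^{1/2}$ by $\zeta$, we obtain a smooth function $a(t)$, supported in $S$, with $a^2\leq\gamma-\delta$ on $S$ and $a^2\geq\gamma-2\delta$ on $K$. Fix $B_0\in C_c^\infty(0,\infty)$ with $\int B_0v^{1/2}dv=0$ and $\|B_0\|=2$. Apply Proposition~\ref{prop:step} in any direction, with $\Phi=0$ and $B=aB_0$. The resulting flow $(g_2,R_2)$ has $\rn{R_2-R_1}\leq\eta$ and $|W(g_2)-W(g_1)-a^2|\leq\eta$. Hence
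\begin{equation}\label{eq:g2}
\begin{gathered}
W(g_2)+C_0\rn{R_2}\leq e-\delta+O(\eta)\ \text{ on }S,\\
e-W(g_2)\leq2\delta+O(\eta)\ \text{ on }K,\qquad\|g_2-g\|_-=O(\eta).
\end{gathered}
\end{equation}
In particular, $\|g_2\|$ and $\rn{R_2}$ are bounded on $S$ independently of $\eta$. If $E$ is not to be preserved, we take $(g^*,R^*)=(g_2,R_2)$.

\subsubsection{Restoring the electrostatic energy}
Suppose that $E(g)>0$ on $I$. Put $D=E(g_2)-E(g)$ and $b=E(g_2,g)$. By \eqref{eq:basic}, \eqref{eq:s4} and \eqref{eq:g2}, the functions $D$, $D'$ and $b-E(g)$ are $O(\eta)$, and they vanish outside $S$. Moreover,
\[
b'=E(g_2,\pr_tg)+\frac12\int_\Omega(g_2u[g_2]-R_2)\cdot\nb\JJ_v\varphi_g\,v\,dv\,dx
\]
is bounded on $S$ independently of $\eta$, by \eqref{eq:L1} and Lemma~\ref{lem:norm}(a). For small $\eta$, the function
\[
\mu=\frac{-D}{b+\sqrt{b^2-E(g)D}}
\]
is therefore smooth and supported in $S$, with $|\mu|+|\mu'|=O(\eta)$. It solves $D+2b\mu+E(g)\mu^2=0$. Thus $g^*=g_2+\mu g$ satisfies $E(g^*)=E(g)$. An error for $g^*$ is
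\[
R^*=R_2+\nb\Delta^{-1}\pr_t(\mu g)+\mu\big(g\,u[g_2]+g_2u[g]\big)+\mu^2g\,u[g].
\]
Lemma~\ref{lem:norm}(a) and (b) give $\rn{R^*-R_2}=O(\eta)$. So \eqref{eq:g2} also holds for $(g^*,R^*)$.

In both cases, \eqref{eq:sub}, \eqref{eq:m1} and \eqref{eq:m3} follow from \eqref{eq:g2} for small $\eta$. Finally,
\begin{equation}\label{eq:orth}
\|g^*-g\|^2=2W(g^*)-2W(g)-2\langle g,g^*-g\rangle .
\end{equation}
The last term is $O(\eta)$ by \eqref{eq:pair}, and $W(g^*)<e$. This gives \eqref{eq:m2} and completes the proof of the Main Lemma.\qed

\section{Main Lemma Implies Theorems \ref{thm:diss} and \ref{thm:exist}}
\subsection{From Subsolutions to Solutions}
\begin{prop}\label{prop:sol}
Let $(\bar g,\bar R)$ be a subsolution for $e$ on $I$, and let $\delta:I\to(0,\infty)$ be continuous. There are infinitely many weak solutions $g\in C(I;\HH)$ such that on $I$
\[
W(g)=e,\qquad\|g-\bar g\|_-\leq\delta,\qquad\|g-\bar g\|^2\leq3(e-W(\bar g)).
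\]
If $E(\bar g)>0$ on $I$, they can be chosen with $E(g)=E(\bar g)$.
\end{prop}
\begin{proof}
Decrease $\delta$ so that $2N_{\bar g}\delta\leq e-W(\bar g)$. Let $K_q$, $q\geq1$, be increasing compact intervals whose interiors cover $I$. Let $U_q\supset K_q$ be open with compact closure in $I$, and put $\ep_q=4^{-q}\min(1,\inf_{U_q}\delta)$. Starting from $(\bar g,\bar R)$, apply the Main Lemma with $(K_q,U_q,\ep_q)$ to obtain subsolutions $(g_{(q)},R_{(q)})$. On $K_q$ we have
\[
0<e-W(g_{(q)})\leq4^{-q},\qquad\rn{R_{(q)}}\leq4^{-q},\qquad\|g_{(q+1)}-g_{(q)}\|^2\leq3\cdot4^{-q}.
\]
So $g_{(q)}$ converges in $\HH$, locally uniformly in time, to a limit $g$ with $W(g)=e$. By \eqref{eq:L1} and Lemma~\ref{lem:norm}(a), the fluxes converge and the errors tend to zero in $L^1_{\mathrm{loc}}$. Hence $g$ is a weak solution.

Summing \eqref{eq:m1} gives $\|g-\bar g\|_-\leq\delta$. The third bound then follows from \eqref{eq:pair} and the identity \eqref{eq:orth}. If $E(\bar g)>0$, we preserve $E$ at every step.

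Replacing $\delta$ by $\delta/j$ gives solutions that converge to $\bar g$ in $\|\cdot\|_-$ as $j\to\infty$. None of them equals $\bar g$, since $W(\bar g)<e$. So infinitely many of them are distinct.
\end{proof}

\subsection{Fixing the Initial Datum}
\begin{prop}\label{prop:data}
Let $0<T\leq\infty$, and let $(\bar g,\bar R)$ be a subsolution for $e$ on $(-T,T)$ with $E(\bar g)\equiv E_0>0$. There is $g_0\in\HH$ with
\[
\|g_0-\bar g(0)\|^2\leq3\big(e(0)-W(\bar g(0))\big)
\]
that is the initial datum of infinitely many weak solutions $g\in C([0,T);\HH)$ with $W(g)=e$ and $E(g)=E_0$.
\end{prop}
\begin{proof}
Let $t_q=2^{-q}\min(T,1)$. Iterate the Main Lemma for $q\geq1$, preserving $E$, with $K_q=[-t_q,t_q]$, $U_q=(-2t_q,2t_q)$ and $\ep_q=4^{-q}\ep$. Since $U_{q+1}\subset K_q$, we have $\|g_{(q+1)}-g_{(q)}\|^2\leq3\ep_q$ at all times. The sequence therefore converges uniformly to some $\tilde g\in C((-T,T);\HH)$, with $W(\tilde g(0))=e(0)$ and $E(\tilde g)=E_0$. Put $g_0=\tilde g(0)$. For small $\ep$, the stated bound follows from \eqref{eq:m2} at the first step.

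On each compact subset of $(0,T)$ the sequence of flows is eventually constant. So $\tilde g$ belongs to a subsolution for $e$ on $(0,T)$, to which we apply Proposition~\ref{prop:sol}. As $t\downarrow0$ we have $e-W(\tilde g)\to0$. Hence all the resulting solutions converge to $g_0$ in $\HH$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:diss}}
For (a), extend $e$ evenly to $\R$ and let
\[
\bar g=\ep\,\chi(v)J_0(2\pi v/\ell)\cos(2\pi x_1/\ell).
\]
Its velocity is parallel to $e_2$, and nothing depends on $x_2$, so $(\bar g,0)$ is a flow. We have $E(\bar g)>0$, because $\int\chi J_0(2\pi v/\ell)^2v\,dv>0$. For small $\ep>0$ we also have $W(\bar g)<\inf e$. Proposition~\ref{prop:data} applies with $T=\infty$.

For (b), the mean zero functions $h\in C_c^\infty(\Omega)$ with $E(h)>0$ are dense in $\HH$, since $\{E=0\}$ is a proper closed subspace. Given such an $h$, define for small $|t|$
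\[
h_t=h-t\dv(h\,u[h]),\qquad\bar g(t)=\big(E(h)/E(h_t)\big)^{1/2}h_t .
\]
Then $E(\bar g)\equiv E(h)$. Since $u[h]\cdot\nb\JJ_v\varphi_h=0$, we have $E(h_t)=E(h)+O(t^2)$. Thus the error
\[
\bar R=\nb\Delta^{-1}\big(\pr_t\bar g+\dv(\bar g\,u[\bar g])\big)
\]
vanishes at $t=0$. For any $\ep>0$, the pair $(\bar g,\bar R)$ is therefore a subsolution for $e(t)=W(h)+\ep-t$ on some interval $(-T,T)$. Proposition~\ref{prop:data} gives a datum with the required properties and with $\|g_0-h\|^2\leq3\ep$.\qed

\subsection{Proof of Theorem \ref{thm:exist}}
We construct a flow on $(0,\infty)$ that vanishes for large $t$ and satisfies
\begin{equation}\label{eq:start}
\|\bar g(t)-g_0\|+\rn{\bar R(t)}\to0\qquad\text{as }t\downarrow0 .
\end{equation}
The theorem then follows from Proposition~\ref{prop:sol}, applied with the bounded function $e=W(\bar g)+C_0\rn{\bar R}+\min(t,1)$.

Let $|g_0|\leq bF$, and put $Q_0=g_0u[g_0]$. By Lemma~\ref{lem:norm}(b), $\|v^{1/2}Q_0\|<\infty$. We claim that
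\begin{equation}\label{eq:fluxcont}
h\to g_0\text{ in }\HH\ \text{ with }\ |h|\leq(b+1)F\quad\text{implies}\quad\|v^{1/2}(h\,u[h]-Q_0)\|\to0 .
\end{equation}
Indeed, Lemma~\ref{lem:norm}(b) controls $h\,u[h-g_0]$. The remaining term $(h-g_0)u[g_0]$ tends to zero locally in measure, and is dominated by $(2b+1)F|u[g_0]|$.

By cutting off $g_0/F$ in $v$ and mollifying, we obtain mean zero $h_j\in C_c^\infty(\Omega)$, $j\geq1$, with
\[
|h_j|\leq bF,\qquad\|(1+v)^{1/2}(h_j-g_0)\|\leq4^{-j}.
\]
Choose also $Q_j\in C_c^\infty(\Omega;\R^2)$ with $\|v^{1/2}(Q_j-Q_0)\|\to0$. Then choose positive times with $t_1\leq1/2$ and $t_{j+1}\leq t_j/2$, so small that
\[
t_j\big(|\dv Q_j|+|\dv Q_{j+1}|\big)\leq F/j .
\]
Let $\alpha:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Define
\begin{align*}
h(t)&=h_{j+1}+\alpha(2^jt)(h_j-h_{j+1})&&\text{for }2^{-j-1}\leq t\leq2^{-j},\\
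Q(t)&=Q_{j+1}+\alpha(t/t_j)(Q_j-Q_{j+1})&&\text{for }t_{j+1}\leq t\leq t_j .
\end{align*}
On $(0,t_1)$ we then have the flow
\[
g=h-t\dv Q,\qquad R=\nb\Delta^{-1}\pr_th-t\pr_tQ+\big(g\,u[g]-Q\big).
\]
Here $|g|\leq(b+1)F$, and $g(t)\to g_0$ in $\HH$ as $t\downarrow0$. In the norm $\|v^{1/2}\cdot\|$, the first term of $R$ is $O(t)$, and the second is $O(\|v^{1/2}(Q_j-Q_{j+1})\|)$ on $[t_{j+1},t_j]$. The third tends to zero by \eqref{eq:fluxcont}. Thus $\rn{R(t)}\to0$.

Finally, let $\zeta(t)$ be smooth, equal to $1$ near $0$ and to $0$ for $t\geq t_1/2$. The flow
\[
\bar g=\zeta g,\qquad\bar R=\zeta R+\zeta'\nb\Delta^{-1}g+(\zeta^2-\zeta)g\,u[g]
\]
satisfies \eqref{eq:start}.\qed

\section{An h-principle}
We now prove Theorem~\ref{thm:h}. Let $\bar R=\nb\Delta^{-1}\pr_t\bar g+\bar g\,u[\bar g]$, and let $I$ be a bounded open interval containing the time support of $\bar g$. Then $(\bar g,\bar R)$ is a subsolution on $I$ for
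\[
e(t)=W(\bar g(t))+C_0\rn{\bar R(t)}+\dist(t,\pr I).
\]
Let $g_j$ be given by Proposition~\ref{prop:sol} with $\delta=1/j$. Since $\|g_j\|^2=2e$ tends to zero at $\pr I$, the extension of $g_j$ by zero is a weak solution in $C(\R;\HH)$. For each $t$, the sequence $g_j(t)$ is bounded in $\HH$ and converges to $\bar g(t)$ in $\|\cdot\|_-$. It therefore converges weakly in $\HH$.\qed

\section{The Threshold for the Electrostatic Energy}
In this section we prove Theorem~\ref{thm:sharp}. We write $\|\cdot\|_\infty$ for the supremum over $(x,v)$ at a fixed time.

\subsection{Conservation}
Let $b(t)=\|g(t)/F\|_\infty$, so that $b\in L^3$ and $\|g\|\lesssim b$. Both $g$ and $g\,u[g]$ are integrable against $v\,dv\,dx$, locally in time. The equation contains no $v$-derivative, so we may test it with $J_0(v|k|)e^{-ik\cdot x}v$ by removing a cutoff in $v$. This shows that each $\hat\varphi_g(k)$ is locally absolutely continuous in time.

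Let $P_N$ be the projection onto frequencies $|k|\leq N$. Since $u[g]\cdot\nb\JJ_v\varphi_g=0$, we obtain
\[
\frac d{dt}E(P_Ng)=\int_\Omega g\,u[g]\cdot\nb\JJ_v(P_N\varphi_g-\varphi_g)\,v\,dv\,dx .
\]
By \eqref{eq:basic}, the absolute value of the right side is
\[
\lesssim b\,\|g\|\,\|g-P_Ng\|\lesssim b^3 .
\]
It therefore tends to zero in $L^1_t$ by dominated convergence. Since $E(P_Ng)\to E(g)$ in $L^1_{t,\mathrm{loc}}$, part (a) follows.

\subsection{Concentration in Time}
We may assume that $2\leq p<3$. For the rest of the paper, all flows have compact support in $(0,1)\times\T^2\times V$, and velocities are estimated only for $v\in V$.

\begin{lem}\label{lem:time}
There is a constant $C_1\geq1$, depending only on $\ell$ and $\tau$, with the following property. Let $(g,R)$ be a flow, and let $m,a,\rho,\ep>0$ satisfy
\[
\sup|u[g]|\leq m,\qquad\sup|R|\leq a^2/12,\qquad\int_0^1\|R\|_\infty\,dt\leq\rho .
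\]
Then there is a flow $(g^*,R^*)$ with $\sup_t\|g^*-g\|_-\leq\ep$ and
\begin{gather*}
\sup|u[g^*]|\leq m+C_1a,\qquad\sup|R^*|\leq C_1ma,\\
\int_0^1\|R^*\|_\infty\,dt\leq C_1\frac ma\rho,\qquad\int_0^1\|g^*-g\|_\infty^p\,dt\leq C_1a^{p-2}\rho .
\end{gather*}
\end{lem}
\begin{proof}
Choose a smooth function $r$ on $[0,1]$ with $\|R\|_\infty<r\leq a^2/6$ and $\int_0^1r\,dt\leq2\rho$. Put $\mu=r/a^2\in(0,1/6]$.

Fix a finite smooth partition of unity $\sum_i\vartheta_i^2=1$ on $\T^2$, with each support of diameter less than $\ell/4$. Fix also $\alpha_i\in C_c^\infty(0,1)$ with disjoint supports and $\int\alpha_i^2=1$. Write $\NN=\{n_0,\dots,n_5\}$. For $0\leq j\leq5$ and $0\leq s\leq1$, define
\[
\psi_j(t,s,y)=\mu(t)^{-1/2}\sum_i\alpha_i\Big(\frac{s-j/6}{\mu(t)}\Big)\vartheta_i(y),
\]
and extend periodically in $s$. These functions are smooth, their supports in $s$ are disjoint, and $\int_0^1\psi_j^2\,ds=1$. For fixed $(t,s)$, the support of $\psi_j$ has diameter less than $\ell/4$. On the other hand, $\dist(2vn_j,\ell\Z^2)\geq\ell/4$ for $v\in V$. Hence
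\begin{equation}\label{eq:nocross}
\psi_j(t,s,x-vn_j)\,\psi_j(t,s,x+vn_j)=0\qquad\text{for }v\in V .
\end{equation}

Using Lemma~\ref{lem:dec}, replace $R$ by $\sum_jf_{n_j}n_j^\perp$, where $|f_{n_j}|\lesssim r$. Let $\zeta\in C_c^\infty((0,1);[0,1])$ equal $1$ on the time support of $R$. Define the amplitude pairs
\[
\Phi_j=\zeta r^{1/2},\qquad B_j=-\frac{f_{n_j}(t,y+vn_j,v)}{c\,r^{1/2}} .
\]
Their complex amplitudes are $\lesssim r^{1/2}$ and are supported in $\{v\in V\}$. Apply Lemma~\ref{lem:avg} with
\[
Z=-\sum_jf_{n_j}\,\psi_j^2(t,s,x-vn_j)\,n_j^\perp .
\]
This leaves the error $-Z^\om+O(\om^{-1})$. Then apply Lemma~\ref{lem:wave} six times, with directions $n_j$ and pairs $(\Phi_j\psi_j^\om,B_j\psi_j^\om)$. The resulting flow is again supported in $(0,1)\times\T^2\times V$.

The six mean fluxes add up to $Z^\om$. The interference errors vanish by \eqref{eq:nocross}. The waves have disjoint time supports, so each transport error involves only the velocity $u[g+\theta]$. Set
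\[
N(t,s)=r(t)^{1/2}\sum_j\sup_y|\psi_j(t,s,y)| .
\]
Given $\eta>0$, take $\om$ large and then the six frequencies large. By \eqref{eq:wavenorm} and Lemmas~\ref{lem:vel} and~\ref{lem:wave}, we obtain $\|g^*-g\|_-\leq\ep$ and
\[
|g^*-g|+|u[g^*]-u[g]|\lesssim N^\om+\eta,\qquad|R^*|\lesssim mN^\om+\eta .
\]
We have $N\lesssim(r/\mu)^{1/2}=a$, and $N(t,\cdot)$ is supported in a set of measure at most $6\mu(t)$. Since $N$ is continuous and periodic in $s$, for $\nu\in\{1,p\}$ we get
\[
\lim_{\om\to\infty}\int_0^1(N^\om)^\nu\,dt=\int_0^1\!\!\int_0^1N^\nu\,ds\,dt\lesssim a^\nu\int_0^1\mu\,dt\lesssim a^{\nu-2}\rho .
\]
Taking $\eta$ small and $\om$ large gives all the stated bounds.
\end{proof}

\subsection{Choosing the Parameters}
Since $p<3$, we can fix $\Gamma\geq4$ so large that
\[
\kappa:=(2C_1\Gamma)^{p-2}\,C_1/\Gamma<1 .
\]
In particular, $C_1/\Gamma<1$. Start from any flow $(g_{(0)},R_{(0)})$ with $E(g_{(0)}(1/2))>0$. For example, take for $g_{(0)}$ a time cutoff of the steady state in the proof of Theorem~\ref{thm:diss}(a). Set
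\[
m_q=(2C_1\Gamma)^qm_0,\qquad a_q=\Gamma m_q,\qquad\rho_q=(C_1/\Gamma)^q\rho_0,
\]
where $m_0$ and $\rho_0$ are large enough for the hypotheses of Lemma~\ref{lem:time} to hold at $q=0$. The hypotheses then hold at every stage, since
\[
m_q+C_1a_q\leq m_{q+1},\qquad C_1m_qa_q\leq a_{q+1}^2/12,\qquad C_1(m_q/a_q)\rho_q=\rho_{q+1}.
\]
We obtain flows $(g_{(q)},R_{(q)})$ with
\[
\int_0^1\|g_{(q+1)}-g_{(q)}\|_\infty^p\,dt\leq C_1a_0^{p-2}\rho_0\,\kappa^q,\qquad\sup_t\|g_{(q+1)}-g_{(q)}\|_-\leq2^{-q}\ep .
\]
So $g_{(q)}$ converges to a limit $g$ in $L^p_tC^0_{x,v}$, and also uniformly in time in $\|\cdot\|_-$. All supports lie in $[0,1]\times\T^2\times V$. Hence $g/F\in L^p_tC^0_{x,v}$, and the convergence also holds in $L^2_t\HH$. Since $\rho_q\to0$, it follows from \eqref{eq:L1} that $g$ is a weak solution on $\R$.

By \eqref{eq:basic}, the function $E(g(t))$ is continuous. It vanishes for $t\leq0$, and for small $\ep$ it is positive at $t=1/2$. This proves part (b).\qed

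\end{document}
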